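\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\ba{\mathbf a}
\def\bv{\mathbf v}
\def\cR{\mathcal R}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cK{\mathcal K}
\def\eps{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\clip}{clip}

\title{\sc Rotation bounds and instantaneous spiral formation\\ for Euler flows with bounded vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine, up to a doubly logarithmic factor, the maximal spiraling rate of the flow of the planar Euler equations with bounded vorticity. Two particles at distance $r$ turn around each other $O(\log\frac1r)$ times in any finite time. We construct a bounded, compactly supported vorticity, smooth away from one point, for which the number of turns at each small time $t>0$ is at least $c\,t\log\frac1r/\log\log\frac1r$ as $r\to0$. In particular, a Yudovich flow can instantly wind a straight segment into an infinite spiral. We also show that bilipschitz Euler flows spiral at most like $\log^{1/2}\frac1r$.
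\end{abstract}

\section{Introduction}

The spiraling rate of a homeomorphism $f:\C\to\C$ fixing $0$ and $1$ is the growth, as $r\to0$, of the continuous branch of $\arg f(r)$ that vanishes at $r=1$. Its maximal size is well understood in the classes defined by a condition on the distortion. For $K$-quasiconformal maps, Astala, Iwaniec, Prause and Saksman \cite{AIPS} proved that
$$|\arg f(r)|\leq\frac12\Big(K-\frac1K\Big)\log\frac1r+c_K .$$
Hitruhin found the rate $\log^2\frac1r$ for exponentially integrable distortion \cite{H1}, and the rate $r^{-2/p}$ for distortion in $L^p_{loc}$ \cite{H2}. Clop, Hitruhin and Sengupta \cite{CHS} lowered the latter to $r^{-1/p}\log^{1/2}\frac1r$ when $f^{-1}$ is H\"older continuous, and showed that this is optimal. Other moduli of continuity are treated in \cite{HS}.

The motivation for \cite{CHS,HS} is the incompressible Euler system
\begin{equation}\label{euler}
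\partial_t\omega+\bv\cdot\nabla\omega=0,\qquad \bv=\frac{i}{2\pi\bar z}\ast\omega,\qquad\omega(0,\cdot)=\omega_0 .
\end{equation}
Throughout, $\omega_0$ is real, bounded and compactly supported. By Yudovich's theorem \cite{Y} there is a unique bounded solution, and $\bv$ generates a flow of homeomorphisms $X_t$. For $z\neq w$, let $\Theta_t(z,w)$ be the increment of a continuous argument of $X_{t'}(z)-X_{t'}(w)$ as $t'$ runs from $0$ to $t$. If $f$ is $X_t$ normalized to fix $0$ and $1$, then
$$\arg f(r)=\Theta_t(r,0)-\Theta_t(1,0).$$
For small times $X_t$ has integrable distortion \cite{CJ}, and this led in \cite[Corollary 2]{CHS} to a bound of order $r^{-t\|\omega_0\|_\infty}\log^{1/2}\frac1r$. The examples in \cite{CHS,HS} are not constructed as Euler flows, so they leave open how fast a fluid can really spiral.

A much smaller upper bound is available at all times. It is an elementary consequence of the log-Lipschitz continuity of $\bv$, and we record it to fix the scale of the problem.

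\begin{theo}\label{upper}
Let $M=\|\omega_0\|_\infty>0$, and define $\varrho$ by $\pi\varrho^2M=\|\omega_0\|_1$. There is an absolute constant $C$ such that, for all $t\geq0$ and $z\neq w$,
$$|\Theta_t(z,w)|\leq(e^{Mt}-1)\Big(\log^+\frac{\varrho}{|z-w|}+C\Big).$$
\end{theo}

The difficulty lies in the opposite direction. Algebraic spirals form instantly from certain unbounded vorticities \cite{El,SWZ}. In the bounded solutions of \cite{JS}, a logarithmic spiral is already present in the data. For vortex patches, winding that grows linearly as $t\to\infty$ was obtained in \cite{EJ2,ChJ}. Acute corners of patches cusp instantly \cite{EJo}, and this is proved on time scales slightly longer than $1/\log\frac1r$. We know of no earlier Yudovich solution for which $\Theta_t$ has been shown to be unbounded at a finite time. Our main result gives one that almost attains the bound of Theorem \ref{upper}, in every direction and at every small scale.

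\begin{theo}\label{main}
There are constants $c,C,T>0$ and an even function $\omega_0\in C^\infty(\C\setminus\{0\})$, supported in the closed unit disk and with $|\omega_0|\leq1$, whose flow fixes the origin and satisfies
$$\Theta_t(z,0)\geq c\,t\,\frac{\log\frac1{|z|}}{\log\log\frac1{|z|}}-C\log\log\frac1{|z|}$$
for all $0\leq t\leq T$ and all sufficiently small $z\neq0$.
\end{theo}

Multiplying $\omega_0$ by a small constant makes the time interval as long as we wish. The two theorems together identify the exponent of the logarithm.

\begin{coro}
For the flow of Theorem \ref{main} and each $0<t\leq T$, the image under $X_t$ of every ray from the origin winds infinitely many times around the origin, and
$$\Theta_t(z,0)=\Big(\log\frac1{|z|}\Big)^{1+o(1)}\qquad\text{as }z\to0 .$$
\end{coro}

We do not know whether the denominator $\log\log\frac1{|z|}$ can be removed. The natural candidates for extremality are the maps $z|z|^{it}$. They are bilipschitz, and they form the flow of the divergence free, log-Lipschitz field $iz\log|z|$. However, no Euler flow with bounded vorticity behaves like this.

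\begin{theo}\label{bilip}
Suppose that, for some $w\in\C$, $K\geq1$ and $T>0$,
$$K^{-1}|z-w|\leq|X_t(z)-X_t(w)|\leq K|z-w|\qquad\text{for all }z\in\C,\ 0\leq t\leq T.$$
Then $|\Theta_t(z,w)|\leq C\log^{1/2}\frac1{|z-w|}$ for $0\leq t\leq T$ and small $|z-w|$, with $C$ depending on $K$, $T$ and $\omega_0$.
\end{theo}

Fast spiraling therefore has to be produced by stretching. At distance $e^{-s}$ from the origin, the velocity is essentially a pure strain $A(t,s)\bar z$, generated by the vorticity at larger scales. We arrange that $|A|$ is comparable to $s$, and that the axes of the strain turn about $s/\log s$ times per unit of time, carrying the particles with them. The flow brings in fresh vorticity along the contracting axis and expels it along the expanding one. A fixed point argument chooses this vorticity so that, as $s$ grows, it alternately amplifies the strain and inserts new turns. A turn cannot be inserted while the flow stays hyperbolic, and the central point of the proof is to cross the resulting degeneracy without letting expelled vorticity return.

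Several ingredients come from earlier work. The reduction to a strain is due to Kiselev and \v Sver\'ak \cite{KS} and, without symmetry, appears in Elgindi and Jeong \cite{EJ1}, as does the time variable $t\log\frac1r$. The amplifying pattern is a moving version of the cross of Bahouri and Chemin \cite{BC}. Complex approximation was used to control planar Euler flows from the boundary in \cite{GH}. A Lagrangian Schauder--Tychonoff argument is used in \cite{HQSZ} to construct self-similar solutions.

Section 2 collects the facts we need about Yudovich flows. Theorems \ref{upper} and \ref{bilip} are proved in Section 3, and Theorem \ref{main} in Section 4.

\section{Preliminaries}

We refer to \cite[Chapter 8]{MB} for Yudovich's theory. The solution exists for all $t\in\R$, the maps $X_t$ preserve the Lebesgue measure $dm$, and $\omega(t,\cdot)=\omega_0\circ X_t^{-1}$. On bounded time intervals, the flow and its inverse have a modulus of continuity depending only on $\|\omega_0\|_1$ and $\|\omega_0\|_\infty$. The Arzel\`a--Ascoli theorem and uniqueness then give the usual \emph{stability property}: if uniformly bounded initial data, supported in a fixed disk, converge weak-$*$, then their flows converge locally uniformly in $(t,z)$.

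Fix $w\in\C$ and use coordinates centered at $X_t(w)$. A \emph{particle} is a trajectory $\zeta(t)=X_t(z)-X_t(w)$ with $z\neq w$. The \emph{depth} and the \emph{angle} of $\zeta$ are
$$s=s(\zeta)=\log\frac1{|\zeta|},\qquad\psi=2\arg\zeta .$$
Note the factor $2$. The \emph{strain} at depth $s$ is the continuous function
$$A(t,s)=\frac1{2\pi i}\int_{|\xi|>e^{-s}}\frac{\omega(t,\xi)}{\bar\xi^{\,2}}\,dm(\xi).$$

\begin{lemma}[cf.\ \cite{KS,EJ1}]\label{key}
With $M$ and $\varrho$ as in Theorem \ref{upper}, we have $|\partial_sA|\leq M$ and $|A(t,s)|\leq M(\log^+(\varrho e^s)+\frac12)$. Every particle satisfies
\begin{equation}\label{particle}
\dot\zeta=A(t,s(\zeta))\,\bar\zeta+O(M|\zeta|)
\end{equation}
with an absolute implied constant.
\end{lemma}

\begin{proof}
The first two bounds follow by integrating in polar coordinates, and by using the $L^1$ norm on $|\xi|>\varrho$. By the Biot--Savart law,
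$$\dot\zeta-A(t,s(\zeta))\bar\zeta=\frac{i\bar\zeta}{2\pi}\int\Big(\frac1{\bar\xi(\bar\zeta-\bar\xi)}+\frac{\mathbf 1_{|\xi|>|\zeta|}}{\bar\xi^{\,2}}\Big)\omega(t,\xi)\,dm(\xi).$$
The kernel is integrable, and by scaling its $L^1$ norm does not depend on $\zeta$.
\end{proof}

If $\omega_0$ is even, then $X_t$ is odd and we take $w=0$. In this case $\omega$ is a function of $t$, $s$ and $\psi\in\R/2\pi\Z$, and
\begin{equation}\label{layer}
\partial_sA(t,s)=\frac1{2\pi i}\int_0^{2\pi}\omega(t,s,\psi)\,e^{i\psi}\,d\psi .
\end{equation}

\section{Spiraling bounds}

\begin{proof}[Proof of Theorem \ref{upper}]
Put $y(t)=\log^+(\varrho/|\zeta(t)|)+C$, with $C$ so large that Lemma \ref{key} gives $|\dot\zeta/\zeta|\leq My$. Then $\dot y\leq My$, and so $|\Theta_t|\leq\int_0^tMy\leq(e^{Mt}-1)y(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bilip}]
Let $\zeta$ be a particle with $|\zeta(0)|=r$, and put $a(t)=A(t,s(\zeta(t)))$. We claim that
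\begin{equation}\label{cancel}
\Big|\int_0^T\frac{a(t)}{\zeta(t)^2}\,dt\Big|\leq\frac C{r^2}.
\end{equation}
Given $t_0\in[0,T]$, let $\xi$ be the particle with $\xi(t_0)=i\zeta(t_0)$. Both particles have modulus comparable to $r$ on $[0,T]$, so both solve $\dot y=a\bar y+O(r)$. Hence $\Delta=\Im(\bar\zeta\xi)$ satisfies $\dot\Delta=O(r^2)$, and $\Delta\simeq r^2$ for $|t-t_0|\leq c$, with $c$ independent of the particle. For these times,
$$\frac d{dt}\Big(\frac{\xi}{\zeta\Delta}\Big)=-\frac{2ia}{\zeta^2}+O(r^{-2}).$$
Summing over a bounded number of time intervals proves \eqref{cancel}.

Next, we integrate $\partial_s|A|^2$ in the depth and obtain
$$|A(t,s)|^2=-\frac1\pi\Im\int_{|\zeta|>e^{-s}}\omega(t,\zeta)\,\frac{A(t,s(\zeta))}{\zeta^2}\,dm(\zeta).$$
Replace the domain of integration by the set of particles of initial depth less than $s$. This affects only depths within $\log K$ of $s$, so the error is $O(1+|A(t,s)|)$. Now pass to the initial positions, integrate in time and use \eqref{cancel}. For $s\geq1$ this gives
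$$\int_0^T|A(t,s)|^2\,dt\leq Cs+C\int_0^T|A(t,s)|\,dt .$$
Therefore $\int_0^T|A(t,s)|\,dt\leq C\sqrt s$. A particle starting at depth $s$ stays within $\log K$ of that depth, so \eqref{particle} finishes the proof.
\end{proof}

\section{Almost optimality of spiraling}

The proof of Theorem \ref{main} has six steps. The first two concern a linear model, in which we insert a single turn. In the third we define $\omega_0$. The fourth and fifth show that the Euler flow follows the design, and in the last one we count the turns.

\subsection*{Step 1. The linear model}

A \emph{signal} is a pair $\ba=(a,b)\in L^\infty(\R;\C)\times L^\infty(\R;\R)$, with norm $\|a\|_\infty+\|b\|_\infty$. We write $a$ for $(a,0)$. A signal drives the trace free linear system $z'=a\bar z+\frac i2bz$ in a time variable $\tau$. With $\psi=2\arg z$, this system reads
\begin{equation}\label{model}
\psi'=2\Im(ae^{-i\psi})+b,\qquad(\log|z|)'=\Re(ae^{-i\psi}).
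\end{equation}
The Wronskian $|z_1||z_2|\sin\frac{\psi_1-\psi_2}2$ of two solutions is constant, and $\partial\psi(\tau)/\partial\psi(0)=|z(0)/z(\tau)|^2$. The change of frame $z\mapsto e^{-i\chi(\tau)/2}z$ replaces the signal by $(e^{-i\chi}a,\,b-\chi')$.

We call an angle \emph{outgoing} if it is within $\pi/4$ of $2\pi\Z$, and \emph{incoming} if it is within $\pi/4$ of $\pi+2\pi\Z$. Suppose that, on some time interval,
\begin{equation}\label{cone}
|a-\mu|+|b|\leq\tfrac1{10}\qquad\text{for a real function }\mu\geq1 .
\end{equation}
Then \eqref{model} gives the following \emph{cone properties} on that interval.
\begin{itemize}
\item An outgoing solution stays in its component of outgoing angles, and $(\log|z|)'\geq\frac35$. Two angles in the same component approach each other at exponential rate at least $1$.
\item A solution that is not incoming is outgoing two units of time later.
\item The same holds in reversed time, with the two words exchanged.
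\end{itemize}

We consider signals for which the system has an exponential dichotomy on each half-line. This is an open condition, with locally uniform constants \cite[Lecture 4]{Co}, and it holds if \eqref{cone} is true near $\pm\infty$. Up to sign there is then one solution $z^u$ decaying at $-\infty$, and one solution $z^s$ decaying at $+\infty$, of modulus $1$ at $\tau=0$. We define the \emph{gap}
$$g(\ba)=\psi^u(0)-\psi^s(0).$$
In general it is defined modulo $2\pi$. When \eqref{cone} holds near $\pm\infty$, we make it a real number by requiring $|\psi^u|\leq\pi/4$ near $-\infty$ and $|\psi^s-\pi|\leq\pi/4$ near $+\infty$. For example, $g(1)=-\pi$.

The variational equation of \eqref{model} is
\begin{equation}\label{var}
(|z|^2\delta\psi)'=|z|^2\big(2\Im(\delta a\,e^{-i\psi})+\delta b\big).
\end{equation}
By the implicit function theorem for bounded perturbations of the angle on each half-line, $g$ is $C^1$, with
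\begin{equation}\label{dg}
Dg(\delta a,\delta b)=\int_{-\infty}^0|z^u|^2\big(2\Im(\delta a\,e^{-i\psi^u})+\delta b\big)\,d\tau+\int_0^\infty|z^s|^2\big(2\Im(\delta a\,e^{-i\psi^s})+\delta b\big)\,d\tau .
\end{equation}

A real Lipschitz function $f$ on $\R/2\pi\Z$ is \emph{admissible} for $\ba$ if its support avoids $\psi^u(0)$ and $\psi^s(0)$. Let $z(\tau,\theta)$ be the solution with $z(0)=e^{i\theta/2}$. The \emph{response} of $f$ is
$$\cR_f[\ba](\tau)=\frac1{2\pi i}\int_0^{2\pi}\frac{f(\theta)}{\overline{z(\tau,\theta)}^{\,2}}\,d\theta .$$
By a change of variables, this is the right side of \eqref{layer} for the angular profile $f$ transported by \eqref{model} from time $0$ to time $\tau$. In particular, $|\cR_f|\leq\|f\|_\infty$. The solutions starting in $\supp f$ grow exponentially in both time directions. By \eqref{var}, their variations satisfy $\delta\psi=O(\|\delta\ba\|)$ and $\delta\log|z|=O(|\tau|\,\|\delta\ba\|)$. Thus, where $f$ is admissible, $\cR_f$ is a locally Lipschitz map into $C_0=C_0(\R;\C)$, with locally uniform exponential decay in $\tau$.

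\subsection*{Step 2. Inserting one turn}

\begin{prop}\label{turn}
Let $0<\eps_1<1$. Let $\chi$ be a piecewise linear function that rises from $0$ to $2\pi$ with slope $\eps_1/10$ and is constant otherwise. There are an integer $\Sigma$, a $C^1$ path $\gamma:\R\to1+C_0$, and a Lipschitz function $f(\sigma,\theta)=f_\sigma(\theta)$, with $|f|\leq1$ and $f_\sigma=0$ unless $1<\sigma<\Sigma-1$, such that:
\begin{itemize}
\item[(i)] $\gamma'(\sigma)=\cR_{f_\sigma}[\gamma(\sigma)]$, and the points $(\sigma,\psi^u(0))$ and $(\sigma,\psi^s(0))$ associated with $\gamma(\sigma)$ lie outside $\supp f$;
\item[(ii)] $\gamma(0)=1$ and $\|\gamma(\Sigma)-e^{i\chi}\|\leq\eps_1/10$;
\item[(iii)] $g\circ\gamma$ takes values in $(-2\pi,2\pi)$ and has exactly one zero, at which its derivative is positive.
\end{itemize}
\end{prop}

\begin{proof}
Call a path \emph{controlled} if it satisfies (i) for some Lipschitz $f$. Let $\cO\subset1+C_0$ be the open set of those $a$ for which there is a real Lipschitz function $\phi$ with
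\begin{equation}\label{mono}
\operatorname{ess\,inf}\big(2\Re(ae^{-i\phi})-|\phi'|\big)>0 .
\end{equation}
For such $a$, the quadratic form $\Re(e^{-i\phi}z^2)$ is strictly increasing along every nonzero solution. No such solution can therefore decay at both ends, and so $g\notin2\pi\Z$ on $\cO$.

\medskip\noindent\emph{For $a\in\cO$, the responses of the admissible functions are dense in $C_0$.}
Write $z(\tau)=\alpha(\tau)z(0)+\beta(\tau)\overline{z(0)}$, where $|\alpha|^2-|\beta|^2=1$, and put $p=\beta/\alpha$. Then $|p|<1$. If $p(\tau_1)=p(\tau_2)$ with $\tau_1<\tau_2$, the solution operator from $\tau_1$ to $\tau_2$ is a rotation. This is impossible, since our quadratic form increases strictly and has mean zero on the unit circle at both times. Moreover, since $|\alpha|\geq1$, the decay of $z^u$ and $z^s$ gives $p(-\infty)=-e^{i\psi^u(0)}$ and $p(+\infty)=-e^{i\psi^s(0)}$, and these two points are different. So $p$ maps $[-\infty,\infty]$ homeomorphically onto a Jordan arc.

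Let $\nu$ be a finite complex measure such that $\Re\int\overline{\cR_f[a]}\,d\nu=0$ for all admissible $f$. Since $\int_0^{2\pi}|z(\tau,\theta)|^{-2}d\theta=2\pi$, the function $F(\theta)=\int z(\tau,\theta)^{-2}d\nu(\tau)$ is integrable. Our assumption says that it is real almost everywhere. On the other hand,
$$z(\tau,\theta)^{-2}=\alpha^{-2}\sum_{k\geq1}k(-p)^{k-1}e^{-ik\theta},$$
so $F$ has only negative frequencies. Hence $F=0$, that is, $\int p^k\alpha^{-2}d\nu=0$ for all $k\geq0$. By Mergelyan's theorem \cite[Theorem 20.5]{Ru}, the polynomials are dense in the continuous functions on a Jordan arc. Thus $\nu=0$, and the Hahn--Banach theorem proves the claim.

\medskip\noindent\emph{From any point of $\cO$, controlled paths in $\cO$ reach a dense subset of its component.}
It suffices to follow a segment with direction $h\in C_0$ as closely as we wish. Fix $\eta>0$. Each point of $\cO$ has a neighborhood on which some $f_i$ is admissible and $\|\cR_{f_i}-h\|<\eta$. A subordinate locally finite, locally Lipschitz partition of unity $(\rho_i)$ gives a locally Lipschitz vector field $\sum\rho_i\cR_{f_i}$ within $\eta$ of $h$. Its integral curves stay within $\eta\sigma$ of straight lines. They are Lipschitz in $\sigma$, so they can be continued as long as they stay away from $\partial\cO$. A compact piece of such a curve meets only finitely many of the supports of the $\rho_i$, and is therefore controlled.

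\medskip\noindent\emph{A controlled path joins the component of $1$ to that of $e^{i\chi}$.}
Let $\clip(x)=\max(-1,\min(1,x))$ and $V(\tau)=\clip(-\tau)$. For the signal $V$, real solutions decay exponentially at both ends, and $|\psi-\pi|$ is nonincreasing in $|\tau|$ if $|\psi(0)-\pi|<\pi$. Fix a nonzero smooth function $f_*$ with $0\leq f_*\leq1$, supported in $|\theta-\pi|\leq\frac1{10}$. If $r_0\leq\frac1{100}$ is small, then for all signals within $r_0$ of $V$ the following hold modulo $2\pi$:
$$|\psi^u|\leq\tfrac15\ \text{ for }\tau\leq0,\qquad|\psi^s|\leq\tfrac15\ \text{ for }\tau\geq0,\qquad|\psi-\pi|\leq\tfrac15\ \text{ on }\R\text{ if }\psi(0)\in\supp f_* .$$
Indeed, on $[-1,1]$ we use continuous dependence, and outside this interval we use the invariance of narrow cones. Consequently $\cR_{f_*}$ has argument within $\frac15$ of $\pi/2$, and its imaginary part is at least some $c_*\in(0,1]$ on $[-2,2]$. By \eqref{dg}, $Dg(\cR_{f_*})>0$ for all these signals.

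Put $\sigma_*=r_0/4$ and $\kappa=c_*\sigma_*$. Define an odd function $\delta$ by
$$\delta=0\ \text{ on }[0,1],\qquad\delta=\kappa(\tau-1)\ \text{ on }[1,2],\qquad\delta=\min\big(\tfrac\pi2,\kappa e^{(\tau-2)/2}\big)\ \text{ on }[2,\infty).$$
Let $\tau_*$ be the time at which $\delta$ reaches $\pi/2$. Let $\chi_*$ vanish up to $\tau_*$, then rise to $\pi$ with slope $r_0/4$, and stay equal to $\pi$ afterwards. We solve
\begin{equation}\label{cross}
\partial_\sigma a=\cR_{f_*}[a],\qquad|\sigma|\leq\sigma_*,
\end{equation}
with $a=Ve^{i\chi_*}\in1+C_0$ at $\sigma=0$. After the change of frame by $\chi_*$, the solution stays within $r_0/2$ of $V$. So it exists on the whole interval, and along it $g$ increases strictly and stays within $\frac25$ of $2\pi\Z$.

Let $a^\pm$ be the values at $\pm\sigma_*$, and put $\tilde a^\pm=e^{-i\chi_*}a^\pm$. Then $|\tilde a^\pm-V|\leq\frac1{100}$. Also, $\pm\Im\tilde a^\pm$ is nonnegative on $\R$ and at least $\kappa$ on $[-2,2]$. For $\phi^\pm=\chi_*\pm(\frac\pi2+\delta)$ we have
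$$2\Re(a^\pm e^{-i\phi^\pm})=-2\Re\tilde a^\pm\,\sin\delta\pm2\Im\tilde a^\pm\,\cos\delta .$$
When $|\tau|$ lies in $[0,1]$, $[1,2]$, $[2,\tau_*]$ or $[\tau_*,\infty)$, this is at least $2\kappa$, $2\kappa\cos\kappa$, $|\delta|$ or $1$, respectively. In the same ranges, $|(\phi^\pm)'|$ is at most $0$, $\kappa$, $|\delta|/2$ or $r_0/4$. Hence $a^\pm\in\cO$.

Condition \eqref{mono} is convex in $a$, so the segment from $a^\pm$ to $e^{i\phi^\pm}$ lies in $\cO$. Both $\phi^\pm$ have slope at most $1$ and vanish near $-\infty$. Near $+\infty$ we have $\phi^-=0$ and $\phi^+=2\pi$. Linear interpolation of the phases therefore joins $e^{i\phi^-}$ to $1$, and $e^{i\phi^+}$ to $e^{i\chi}$, inside $\cO$.

\medskip
We now assemble the path. We go within $\cO$ from $1$ to a point very close to $a^-$, follow the equation in \eqref{cross} to a point close to $a^+$, and go within $\cO$ to a point close to $e^{i\chi}$. We reparametrize the three pieces so that the speed vanishes at their ends and $|f|\leq1$, and extend the path by constants. This gives (i) and (ii). We have $g(1)=-\pi$, while the cone properties in the frame $\chi$ give $|g(e^{i\chi})-\pi|\leq\pi/2$. The gap can meet $2\pi\Z$ only on the middle piece, and there at most once. This proves (iii).
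\end{proof}

Let $\cN_\sigma$ be the ball of signals of radius $\eps_0$ around $\gamma(\sigma)$. The range of $\gamma$ is compact. So, for small $\eps_0$, there are positive constants $\tau_0,c_1,C_1$ such that the following hold on every $\cN_\sigma$.
\begin{itemize}
\item[(N1)] Condition \eqref{cone} holds for $|\tau|\geq\tau_0$, and $|g|\leq2\pi-c_1$. The support of $f_\sigma$ is at distance at least $c_1$ from $\psi^u(0)$ and $\psi^s(0)$. The maps $g$ and $\cR_{f_\sigma}$ are $C_1$-Lipschitz.
\item[(N2)] If $|g|\leq c_1$, then $Dg(\cR_{f_\sigma})\geq c_1$. Moreover, $g<-c_1$ if $\sigma\leq0$, and $g>c_1$ if $\sigma\geq\Sigma$.
\end{itemize}
Fix an integer $D$ with $c_1D/2\geq3C_1+8$. For a large parameter $\lambda$ we always write
$$\ell=\lceil\log\lambda\rceil,\qquad L=4(D+4)\ell .$$

\begin{lemma}\label{pass}
Let $\lambda$ be large, and let $z$ be a nonzero solution for a signal in $\cN_\sigma$.
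\begin{itemize}
\item[(a)] If $\psi(0)\in\supp f_\sigma$, then $|z(\tau)|\geq ce^{|\tau|/2}|z(0)|$, and $z$ is outgoing at $L$ and incoming at $-L$.
\item[(b)] If $z$ is outgoing at $-L$, then $|z|\geq c|z(-L)|$ on $[-L,0]$. If also $|g|\geq1/\lambda$, then $|z|\geq2|z(-L)|$ on $[0,L]$, and $z$ is outgoing at $L$. The analogous statement holds in reversed time.
\item[(c)] If $\psi(-L)\geq-\pi/4$, then $\psi(L)\geq-\pi/4$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\kappa=\dist(\psi(0),\psi^s(0)+2\pi\Z)$. The Wronskian of $z$ and $z^s$ gives
\begin{equation}\label{wr}
|z(\tau)|\geq c\,\kappa\,e^{\tau/2}|z(0)|,\qquad\tau\geq0 .
\end{equation}
If $z$ is incoming throughout $[\tau_0,L-2]$, then $|z(L-2)|\leq C|z(0)|$. This contradicts \eqref{wr} when $\kappa\geq1/(2\lambda)$, so in that case $z$ is outgoing at $L$. Together with time reversal, this proves (a).

If $|\psi(-L)|\leq\pi/4$, the cone properties give $|z(\tau)|\geq ce^{(\tau+L)/2}|z(-L)|$ on $[-L,0]$, and $|\psi(0)-\psi^u(0)|\leq Ce^{-L}$. Thus $|g|\geq1/\lambda$ implies $\kappa\geq1/(2\lambda)$, and (b) follows from \eqref{wr}.

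Finally, solutions of the angle equation are ordered. In (c) we therefore have $\psi(0)\geq\psi^u(0)-Ce^{-L}\geq\psi^s(0)-2\pi+c_1/2$. The solution starting from this last value is outgoing at $L$, and lies above $\psi^s(L)-2\pi\geq-5\pi/4$. Its angle at $L$ is thus at least $-\pi/4$.
\end{proof}

\subsection*{Step 3. The initial vorticity}

Let $B$ be continuous and nonvanishing on an interval $I$ with endpoints in $\lambda^{-1}\Z$. Its \emph{phase} $\varphi$ is the piecewise linear interpolation, at the points of $\lambda^{-1}\Z$, of a continuous argument of $B$. We say that $B$ is \emph{$(\lambda,\eta)$-slow} if, on $I$,
$$\big||B(t)|-\lambda\big|\leq\eta\lambda,\qquad|B(t)-B(t')|\leq\eta\lambda\quad\text{whenever }|t-t'|\leq1/\lambda .$$
For small $\eta$ this implies $|\varphi'|+|B-\lambda e^{i\varphi}|\leq C\eta\lambda$, with $C$ absolute.

The parameters are chosen in the following order. First come an integer $Q\geq2$ and a number $\eps_1$, which are the absolute constants of Lemma \ref{amp} below. They determine the objects of Step 2. Then we take a large integer $q$ and put $\eps=2^{-q}\eps_1$. Next come a small rational $T$, a large integer $\lambda_0$ with $T\lambda_0\in\Z$, and finally a large integer $S_0$.

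\medskip\noindent\emph{Blocks and cells.}
We divide the depths into \emph{blocks} $[S_n,S_{n+1}]$, $n\geq0$. Block $n$ is \emph{turning} if $q+1$ divides $n$, and \emph{amplifying} otherwise. We set
$$(\lambda_{n+1},\,S_{n+1})=\begin{cases}(\lambda_n,\ S_n+(2\Sigma+2)\lambda_n)&\text{for a turning block},\\ (Q\lambda_n,\ S_n+2Q\lambda_n)&\text{for an amplifying block}.\end{cases}$$
Let $I_0=[-2T,2T]$, and let $L_n$ be the value of $L$ for $\lambda=\lambda_n$. The \emph{cells} of block $n$ are those intervals $[2jL_n/\lambda_n,\,2(j+1)L_n/\lambda_n]$, $j\in\Z$, that are contained in $I_n$. Their centers are denoted by $t_j$. Let $I_{n+1}$ be the union of these cells except the first and the last. For large $\lambda_0$, every $I_n$ contains $[-T,T]$.

\medskip\noindent\emph{The outer vorticity.}
Let $\omega^\flat=\sgn\sin\psi$ for $0\leq s\leq\pi\lambda_0/2$, and $\omega^\flat=0$ elsewhere. This function is odd in both coordinates, so its flow preserves the quadrants. By Lemma \ref{key}, depths in $[-2\lambda_0,2\lambda_0]$ change by $O(T\lambda_0)$ during $I_0$. So by \eqref{layer}, the strain of this solution at large depth is $\lambda_0(1+O(T))$.

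Let $\omega^*$ be a smooth even approximation of $\omega^\flat$ in $L^1$, supported in the same annulus, with $|\omega^*|\leq1$. Consider the convex, weak-$*$ compact and metrizable set
$$\cK=\{\omega^*+h:\ h\text{ is even},\ |h|\leq1,\ h=0\text{ at depths less than }S_0+\lambda_0/2\}.$$
We take $T$ small compared with $\eps$, the approximation close enough, and $S_0$ large. By the stability property, for every $\omega_0\in\cK$ the strain generated by $\omega^*\circ X_t^{-1}$ at depth $S_0$ is $(\lambda_0,\eps)$-slow on $I_0$, and this part of the vorticity never reaches depth $S_0$.

As long as the particles carrying $h$ are deeper than $S_0$, this strain equals $A(t,S_0)$, and every particle obeys $|\dot s|\leq3\lambda_0+|s-S_0|$. For small $T$, this keeps the particles carrying $h$ deeper than $S_0+\lambda_0/4$, so both facts hold throughout $I_0$. Since $S_{n+1}-S_0\leq C\lambda_n$, Gronwall's inequality gives the following for small $T$ and all $\omega_0\in\cK$.
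\begin{itemize}
\item[(D)] A particle that visits block $n$ changes its depth by at most $\lambda_n/(4Q)$ during $I_0$, and satisfies $|\dot\zeta/\zeta|\leq C\lambda_n$.
\end{itemize}

\medskip\noindent\emph{The rules.}
To each $\omega_0\in\cK$ and each block we now assign a function $h_n$, by giving its value on each particle of the flow of $\omega_0$. We drop the index $n$, and write $S'$ and $I'$ for $S_{n+1}$ and $I_{n+1}$. Suppose first that $A(\cdot,S)$ does not vanish on $I$, and let $\varphi$ be its phase. The \emph{relative angle} of a particle is $\vartheta(t)=\psi(t)-\varphi(t)$. Put
$$a_s=\lambda^{-1}e^{-i\varphi}A(\cdot,s),\qquad b=-\lambda^{-1}\varphi' .$$
Then $a_s$ is $\lambda^{-1}$-Lipschitz in $s$. In the time $\tau=\lambda t$, equation \eqref{particle} for $z=e^{-i\varphi/2}\zeta$ becomes
\begin{equation}\label{true}
z'=a_{s(z)}\bar z+\tfrac i2bz+O(|z|/\lambda).
\end{equation}

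In an amplifying block, write $I=[t_-,t_+]$, $s_-=S+\lambda$ and $s_+=s_-+\frac\pi2(Q-1)\lambda$. Let $0\leq\varkappa\leq1$ be continuous, supported in $[s_-,s_+]$ and equal to $1$ on $[s_-+1,s_+-1]$. We set
\begin{equation}\label{ruleA}
h_n=\varkappa\Big(\max_{t\in I}s(t)\Big)\,\sgn\Big(\sin\frac{\vartheta(t_-)}2\,\cos\frac{\vartheta(t_+)}2\Big).
\end{equation}

In a turning block we use the time $\tau=\lambda(t-t_j)\in[-L,L]$ in cell $j$. Let $\ba_{j,s}$ be the signal equal to $(a_s,b)$ on this interval and to $(1,0)$ outside it. Put
$$s_1=S+\Sigma\lambda,\qquad s_2=s_1+D\ell,\qquad s_3=s_1+\lambda,\qquad s_4=s_3+\Sigma\lambda=S'-\lambda,$$
and define
$$G_j(s)=\lambda\,g(\ba_{j,s}),\qquad
m_j(s)=\begin{cases}\clip(-3-G_j(s)/\ell)&\text{on }[S,s_1),\\1&\text{on }[s_1,s_2)\cup[s_3,s_4),\\0&\text{elsewhere},\end{cases}
\qquad\sigma_j(s)=\frac1\lambda\int_S^sm_j .$$
We set
\begin{equation}\label{ruleT}
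h_n=\clip\Big(\sum_jP_j\Big),\qquad P_j=m_j(s(t_j))\;f\big(\sigma_j(s(t_j)),\vartheta(t_j)\big).
\end{equation}
The intention is that each cell runs along $\gamma$ as the depth grows, and waits just before its gap vanishes. All cells then cross together, between the depths $s_1$ and $s_2$. The pause until $s_3$ keeps the deeper vorticity away from this window.

Neither rule depends on the branches of $\psi$ and $\varphi$, and both give even functions. We multiply them by a continuous function of $\min_I|A(\cdot,S)|$, with values in $[0,1]$, that vanishes below $\lambda/4$ and equals $1$ above $\lambda/2$. Then $h_n$ is defined for all $\omega_0\in\cK$.

\medskip\noindent\emph{The fixed point.}
If data converge in $\cK$, then their flows and strains converge locally uniformly. The discontinuities in \eqref{ruleA} and \eqref{ruleT} occur only on preimages of finitely many lines and circles, which are null sets. Hence $\omega_0\mapsto h_n$ is continuous from $\cK$ to $L^1$, and its range is compact. We can therefore choose a radial mollifier, independent of $\omega_0$, so that the mollified function $\tilde h_n$ satisfies
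$$\|\tilde h_n-h_n\|_1\leq e^{-2S_{n+1}}/\lambda_n,$$
and so that the support grows by at most $1$ in depth.

A particle with $h_n\neq0$ visits the depths $[S_n+\lambda_n,S_{n+1}-\lambda_n]$. By (D), the particles carrying $\tilde h_n$ stay during $I_0$ at depths in
\begin{equation}\label{zone}
[S_n+\lambda_n/2,\ S_{n+1}-\lambda_n/2].
\end{equation}
In particular the $\tilde h_n$ have disjoint supports, and $\omega_0\mapsto\omega^*+\sum_n\tilde h_n$ maps $\cK$ continuously into itself. By the Schauder--Tychonoff theorem, this map has a fixed point. \emph{From now on, $\omega_0$ is this fixed point.} It is even, smooth away from the origin, supported in the closed unit disk and bounded by $1$.

The vorticity in block $n$ is $\tilde h_n\circ X_t^{-1}$. When we compute an increment of $A$ inside the block by \eqref{layer}, replacing $\tilde h_n$ by $h_n$ causes a total error of at most $1/\lambda_n$. We do so without further comment. Below, $o(1)$ refers to $\lambda\to\infty$. It is uniform in the block, the cell, the time and the depth, and does not depend on $S_0$.

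\subsection*{Step 4. Amplifying blocks}

\begin{lemma}\label{amp}
There are absolute constants $Q$ and $\eps_1$ such that the following holds for large $\lambda_0$. Suppose that, in an amplifying block, $A(\cdot,S)$ is $(\lambda,\eta)$-slow on $I$, with $\eps\leq\eta\leq\eps_1$. Let $\mu(s)=1+\frac2{\pi\lambda}\big|[s_-,s_+]\cap(-\infty,s]\big|$. Then
\begin{equation}\label{ampcone}
E(s):=\|a_s-\mu(s)\|_{L^\infty(I)}+\|b\|_{L^\infty(I)}\leq\tfrac1{20}\qquad\text{for }S\leq s\leq S',
\end{equation}
and $A(\cdot,S')$ is $(Q\lambda,\eta/2)$-slow on $I'$.
\end{lemma}

\begin{proof}
We work on $J=\lambda I$ and argue by continuity, assuming \eqref{ampcone} up to the depth $s$. Let $\psi^-$ and $\psi^+$ solve the angle equation for the frozen signal $(a_s,b)$, with $\psi^-=0$ at the left end of $J$ and $\psi^+=\pi$ at the right end. If $|s-s_\pm|\geq\ell$, we claim that
\begin{equation}\label{bc}
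\lambda\,\partial_sa_s=\frac1\pi\mathbf 1_{[s_-,s_+]}(s)\,\big(e^{i\psi^-}-e^{i\psi^+}\big)+o(1).
\end{equation}
By \eqref{zone} we may assume that $s\geq S+\lambda/2$. By (D), particles at depth $s$ then never reach depths less than $S$. For solutions of the frozen equation, the sign in \eqref{ruleA} is $+1$ between $\psi^-$ and $\psi^+$, and $-1$ between $\psi^+$ and $\psi^-+2\pi$.

Fix $\rho>0$. Take a particle that at time $\tau$ has depth $s$, and relative angle at distance at least $\rho$ from $\psi^\pm(\tau)+2\pi\Z$. By the cone properties, within a time $H=H(\rho)$ the frozen solution through this angle either lies well inside an outgoing component, or reaches the right end of $J$ at distance at least $c(\rho)$ from $\pi+2\pi\Z$. By \eqref{true}, the particle follows it during this time with an error $o(1)$. In the first case the particle afterwards stays in that component and its depth decreases, because \eqref{cone} holds along its path. The same argument applies backwards in time. So the sign in \eqref{ruleA} agrees with the frozen one, and the maximal depth of the particle is $s+O(H)$. Inserting this in \eqref{layer} and letting $\rho\to0$ proves \eqref{bc}.

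The excluded depths change $a_s$ by $O(\ell/\lambda)$. Thus $a_s$ changes by $o(1)$ outside $[s_-,s_+]$. Inside this interval we use $\mu\in[1,Q]$ as the variable, and \eqref{bc} reads $\partial_\mu a=\frac12(e^{i\psi^-}-e^{i\psi^+})$, up to an integrated error $o(1)$. By \eqref{model}, $|\psi^-|+|\psi^+-\pi|\leq CE$. Gronwall's inequality gives $E\leq C_Q\eta+o(1)$. This closes the continuity argument if $\eps_1$ is small in terms of $Q$.

Write $a=\mu+x+iy$, and extend $y$ and $b$ by zero outside $J$. Up to errors $O_Q(\eta^2)+o(1)$, linearizing \eqref{model} gives
$$\psi^-(\tau)=\int_{-\infty}^\tau e^{-2\mu(\tau-\tau')}(2y+b)\,d\tau',\qquad\psi^+(\tau)-\pi=\int_\tau^\infty e^{-2\mu(\tau'-\tau)}(2y-b)\,d\tau' .$$
With errors of the same size, we therefore have on $J$
$$\partial_\mu x=0,\qquad\partial_\mu y=k_\mu*y+\tilde k_\mu*b,\qquad\text{where }k_\mu=e^{-2\mu|\tau|},\quad\tilde k_\mu=\tfrac12\sgn(\tau)\,k_\mu .$$
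Let $y_1$ be the initial value of $y$, and solve on the whole line
$$\partial_\mu Y=k_\mu*(y_1+Y)+\tilde k_\mu*b,\qquad Y|_{\mu=1}=0 .$$
Then $|Y|\leq C_Q\eta$. Since $\int k_\mu e^{|\tau|}\leq2$, Gronwall's inequality with an exponential weight shows that restricting this equation to $J$ changes its solution by at most $C_Qe^{-\dist(\tau,\partial J)}$. On $\lambda I'$ this is $o(1)$, and so there
$$a_{S'}=Q+iY+O(\eta)+O_Q(\eta^2)+o(1),$$
with an absolute constant in $O(\eta)$.

Both kernels have total variation $2$, and $\|k_\mu\|_1=1/\mu$. So the Lipschitz constant $N(\mu)$ of $Y$ in $\tau$ satisfies $N(\mu)\leq\int_1^\mu(N(\mu')/\mu'+C\eta)\,d\mu'$, and hence $N(Q)\leq C\eta Q\log Q$. It follows that $\big||a_{S'}|-Q\big|$, and the oscillation of $e^{i\varphi}a_{S'}$ on $\tau$-intervals of length $1/Q$, are at most
$$C\eta\log Q+C_Q\eta^2+o(1).$$
This is less than $Q\eta/2$ if we take $Q$ large, then $\eps_1$ small, and then $\lambda_0$ large.
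\end{proof}

\subsection*{Step 5. Turning blocks}

\begin{lemma}\label{slip}
Let $q$ and then $\lambda_0$ be large. Suppose that, in a turning block, $A(\cdot,S)$ is $(\lambda,\eps)$-slow on $I$. Then, for every cell $j$, we have $\sigma_j(S')\geq\Sigma$ and
\begin{equation}\label{track}
\|\ba_{j,s}-\gamma(\sigma_j(s))\|\leq\min(\eps_0/2,\ \eps_1/10)\qquad\text{for }S\leq s\leq S' .
\end{equation}
\end{lemma}

\begin{proof}
We prove \eqref{track} together with
\begin{equation}\label{nondeg}
|G_j(s)|\geq\ell\qquad\text{unless }s\in[s_1,s_2],
\end{equation}
by induction over unit steps in the depth. Both hold at $s=S$. Let $s$ be an integer, and assume that they hold for all cells and all depths in $[S,s]$. The functions $\ba_{j,d}$ and $\gamma(\sigma_j(d))$ are $\lambda^{-1}$-Lipschitz in $d$. Hence they are within $3\eps_0/4$ of each other for $S\leq d\leq s+O(L)$, and $G_j$ is $C_1$-Lipschitz in this range.

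\medskip\noindent\emph{Particles in one cell.}
Consider a particle whose depth $d$ at time $t_j$ lies in this range. By (D), its depth in the cell is $d+O(|\tau|)$. So \eqref{true} takes the form
$$z'=a_d\bar z+\tfrac i2bz+e(\tau)z,\qquad|e(\tau)|\leq C(1+|\tau|)/\lambda .$$
The real part of $e$ changes $|z|$ by a factor $1+o(1)$. We absorb the imaginary part in $b$. The new signal still belongs to $\cN_{\sigma_j(d)}$. By \eqref{dg} and the exponential decay of $z^u$ and $z^s$, its gap is $(G_j(d)+O(1))/\lambda$. Thus Lemma \ref{pass} applies to the particle, and the condition on the gap in part (b) holds whenever $|G_j(d)|\geq\ell$.

\medskip\noindent\emph{Expelled vorticity does not return.}
Take a particle with $P_j\neq0$ whose depth $d$ at time $t_j$ is at most $s+2\ell$. We claim that its depth is
\begin{equation}\label{escape}
\text{at most }d+C-|\tau|/2\ \text{ in cell }j,\qquad\text{and at most }d-L/4\ \text{ in every other cell.}
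\end{equation}
The first part is Lemma \ref{pass}(a), which also shows that the particle enters the next cell outgoing, at depth at most $d-L/2+C$.

Suppose that it enters a later cell in this way. By the first part of Lemma \ref{pass}(b), its depth up to the center of that cell is at most $d-L/4=d-(D+4)\ell$. In particular, its depth $d'$ at the center is less than $s$. Since $P_j\neq0$, we have $d\geq S+\lambda$, and so $d'\geq S$ by (D). Moreover, either $d<s_2$ or $d\geq s_3$. In the first case $d'<s_1$. In the second case $d'\geq s_3-\lambda/4>s_2$, again by (D). So \eqref{nondeg} applies at $d'$. By Lemma \ref{pass}(b), the particle is no deeper in the second half of the cell than it was on entering, and it leaves the cell outgoing. Iterating, and arguing in the same way backwards in time, we obtain \eqref{escape}.

\medskip\noindent\emph{The response.}
Fix a time $t$ in cell $j$, and let $\Omega$ be the annulus of depths $[s,s+1]$. Call a particle \emph{exceptional} if it is deeper than $s+2\ell$ at one of the times $t_i$. There are at most $\lambda$ cells and the flow preserves area, so the exceptional particles occupy an area of at most
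\begin{equation}\label{area}
\pi\lambda e^{-2s-4\ell}\leq C\lambda^{-3}|\Omega| .
\end{equation}
For every other particle that lies in $\Omega$ at time $t$, \eqref{escape} shows that $P_i=0$ for $i\neq j$. Its vorticity is therefore $P_j$.

Call the step $[s,s+1]$ \emph{regular} if $s$ is at distance at least $\sqrt\ell$ from $s_1,\dots,s_4$. For a regular step we claim that
\begin{equation}\label{resp}
\lambda(\ba_{j,s+1}-\ba_{j,s})=m_j(s)\,\cR_{f_{\sigma_j(s)}}[\ba_{j,s}]+o(1)
\end{equation}
in the norm of signals. Fix a large $H$, and suppose first that $|\tau|\leq H$. The particles in $\Omega$ have depth $d=s+O(H)$ at time $t_j$. Between the times $t_j$ and $t$, their relative angles follow the model with signal $\ba_{j,s}$ up to $o(1)$. Also, $m_j(d)-m_j(s)=O(H/\ell)$ and $\sigma_j(d)-\sigma_j(s)=O(H/\lambda)$. Hence $P_j$ differs on $\Omega$ by $o(1)$ from the transported profile $m_j(s)f_{\sigma_j(s)}$, and \eqref{layer} gives \eqref{resp} for these $\tau$.

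If $H<|\tau|\leq L$, then by \eqref{escape} the nonexceptional particles in $\Omega$ with $P_j\neq0$ have $d\geq s+H/2-C$. They occupy an area of at most $Ce^{-H}|\Omega|$. For $|\tau|>L$ the left side of \eqref{resp} vanishes. So for all $|\tau|>H$ both sides are $O(e^{-cH})+o(1)$. Letting $H\to\infty$ proves \eqref{resp}.

In the pause we need a better estimate. If $s_2+C<s<s_3-2\ell$, then by \eqref{escape} only exceptional particles carry vorticity in $\Omega$. We sum \eqref{area} over these steps, and use $|\partial_sA|\leq1$ on the remaining ones. This gives
\begin{equation}\label{pause}
\lambda\|\ba_{j,d}-\ba_{j,s_2}\|\leq3\ell\qquad\text{for }s_2\leq d\leq\min(s_3,s+1).
\end{equation}

\medskip\noindent\emph{Proof of \eqref{track} up to $s+1$.}
Formula \eqref{resp} holds for all regular steps so far. On such a step, the increment of $\lambda\gamma(\sigma_j)$ is $m_j\cR_{f_{\sigma_j}}[\gamma(\sigma_j)]+o(1)$. By (N1), the left side $E$ of \eqref{track} thus grows by at most $(C_1E+o(1))/\lambda$. There are at most $(2\Sigma+2)\lambda$ steps. Only $O(\sqrt\ell)$ of them are irregular, and each of these contributes $O(1/\lambda)$. Therefore
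$$E\leq e^{C_1(2\Sigma+2)}\big(C\eps+o(1)\big),$$
with $C$ absolute. This gives \eqref{track} when $q$ and $\lambda_0$ are large.

\medskip\noindent\emph{Proof of \eqref{nondeg} up to $s+1$.}
Consider a regular step that starts with $|G_j|\leq c_1\lambda$ and $m_j=\pm1$. By \eqref{resp} and (N2), $G_j$ moves by at least $c_1/2$ in the direction of $m_j$. The irregular steps change $G_j$ by $o(\ell)$ in total. We follow $G_j$ through the four ranges of depth, as far as $s+1$.

On $[S,s_1)$ we have $m_j=-1$ whenever $G_j\geq-2\ell$. Since $G_j(S)<-c_1\lambda$, it follows that $G_j\leq-2\ell+o(\ell)$ on this range. We also have $m_j=1$ whenever $G_j\leq-4\ell$. This cannot be the case on the whole range, since then $\sigma_j(s_1)=\Sigma$ and (N2) would give $G_j(s_1)>0$. Once $G_j$ has reached $-4\ell$, it stays above $-4\ell-o(\ell)$. Thus $-5\ell\leq G_j(s_1)\leq-\ell$.

On $[s_1,s_2)$ we have $m_j=1$ and $G_j=O(\ell)$. By the choice of $D$,
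$$G_j(s_2)\geq-5\ell+\tfrac12c_1D\ell-o(\ell)\geq(3C_1+2)\ell .$$
On $[s_2,s_3]$, estimate \eqref{pause} gives $2\ell\leq G_j\leq C\ell$. In particular, $\sigma_j(s_3)>0$ by (N2).

On $[s_3,s_4)$ we again have $m_j=1$, so $G_j\geq2\ell-o(\ell)$. From $s_4$ on, we have $\sigma_j=\sigma_j(s_3)+\Sigma\geq\Sigma$, and so $G_j>c_1\lambda$. This completes the induction, and shows that $\sigma_j(S')\geq\Sigma$.
\end{proof}

By Proposition \ref{turn}(ii) and Lemma \ref{slip}, at the end of a turning block we have
\begin{equation}\label{out}
\big|A(t,S')-\lambda e^{i\varphi^+(t)}\big|\leq\frac{\eps_1}5\lambda\quad\text{on }I',\qquad\text{where }\varphi^+(t)=\varphi(t)+\sum_j\chi(\lambda(t-t_j)).
\end{equation}
Since $|(\varphi^+)'|\leq\eps_1\lambda/5$, the function $A(\cdot,S')$ is $(\lambda,\eps_1)$-slow on $I'$.

\subsection*{Step 6. Counting the turns}

We know that $A(\cdot,S_0)$ is $(\lambda_0,\eps)$-slow. A turning block raises the tolerance from $\eps$ to $\eps_1$, and the next $q$ amplifying blocks bring it back to $2^{-q}\eps_1=\eps$. By induction, Lemma \ref{amp} or Lemma \ref{slip} applies in every block.

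Let $\varphi_n$ be the phase in block $n$, and put $\Phi_n(t)=\varphi_n(t)-\varphi_n(0)$ for $0\leq t\leq T$. In an amplifying block, \eqref{ampcone} gives $\Phi_{n+1}=\Phi_n+O(1)$. In a turning block each cell adds $2\pi$ by \eqref{out}, so that $\Phi_{n+1}(t)=\Phi_n(t)+\pi t\lambda_n/L_n+O(1)$. For $n\geq1$, the last turning block before block $n$ has parameter at least $Q^{-q}\lambda_n$. Hence
\begin{equation}\label{phase}
\Phi_n(t)\geq c\,t\,\frac{\lambda_n}{\log\lambda_n}-Cn .
\end{equation}

Now let the depth of $z$ lie in block $n\geq1$, and let $\vartheta$ be the relative angle of its particle in that block. Then
$$2\Theta_t(z,0)=\Phi_n(t)+\vartheta(t)-\vartheta(0).$$
By (D) and \eqref{zone}, the particle can leave the block only into the adjacent depths that carry no vorticity. There $A$ has the same value as at the nearest end of the block. So the strain acting on the particle is always one of those described by \eqref{ampcone} or \eqref{track}.

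If the block is amplifying, $\vartheta$ cannot leave a component of outgoing angles, and so $\vartheta(t)-\vartheta(0)\geq-3\pi$. If the block is turning, note that $t=0$ is an endpoint of a cell, and choose $\vartheta(0)\in[0,2\pi)$. We apply Lemma \ref{pass}(c) in each cell, as in Step 5. This part of the lemma needs no lower bound on the gap. It gives $\vartheta\geq-\pi/4$ at all later endpoints of cells, and then $\vartheta\geq-CL_n$ in between by (D). In both cases, \eqref{phase} and the bound $n\leq C\log\lambda_n$ yield
$$\Theta_t(z,0)\geq c\,t\,\frac{\lambda_n}{\log\lambda_n}-C\log\lambda_n,\qquad0\leq t\leq T .$$
Finally, $\lambda_n/Q\leq\log\frac1{|z|}-S_0\leq C\lambda_n$, so $\lambda_n$ is comparable to $\log\frac1{|z|}$ for small $|z|$. Theorem \ref{main} follows. \qed

\end{document}
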